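# A short proof of the Franz–Hiai–Ricard theorem on operator $k$-tone functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the characterization of operator $k$-tone functions, for every $k$ and every open interval. One rank-one identity gives a positive form on rational functions. Division by $z$ is bounded for this form, and its spectral measure represents the function. Löwner's theorem is not used: its integral representation is the case $k=1$.

## 1. The theorem

Fix $k\ge1$ and $I=(a,b)$, where $-\infty\le a<b\le\infty$. Following [FHR], a function $f:I\to\mathbb R$ is *matrix $k$-tone of order $n$* if

$$
\sum_{j=0}^k\frac{f(A+t_j(B-A))}{\prod_{l\ne j}(t_j-t_l)}\ \ge\ 0 \tag{1}
$$

for all Hermitian $n\times n$ matrices $A\le B$ with spectra in $I$ and all $0=t_0<\dots<t_k=1$. No regularity of $f$ is assumed. The function is *operator $k$-tone* if it is continuous and (1) holds for bounded self-adjoint operators on an infinite-dimensional separable Hilbert space $\mathcal H$. Operator $1$-tone means operator monotone.

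We write $f[x_0,\dots,x_m]$ for divided differences, and put

$$
H_n(x)=\left[\frac{f^{(i+j+k)}(x)}{(i+j+k)!}\right]_{i,j=0}^{n-1}.
$$

Conditions (i)–(viii) below are invariant under translation, so we assume $0\in I$. Let $K=[1/a,1/b]$, with $1/(\pm\infty)=0$. Then $K$ is compact, and $1-\lambda x>0$ for $\lambda\in K$ and $x\in I$.

**Theorem** (Franz, Hiai and Ricard). *For $f:I\to\mathbb R$ the following are equivalent.*

**(i)** *$f$ is operator $k$-tone.*

**(ii)** *$f$ is matrix $k$-tone of every order.*

**(iii)** *$f\in C^k$, and $\frac{d^k}{dt^k}f(A+tX)\big|_{t=0}\ge0$ for all Hermitian matrices $A$ with spectrum in $I$ and all $X\ge0$, of every size.*

**(iv)** *$f$ is analytic, and the same inequality holds for bounded self-adjoint operators on $\mathcal H$, the derivative existing in norm.*

**(v)** *$f\in C^{k-2}$, and for some (equivalently, every) $\alpha\in I$ the function $f[x,\alpha,\dots,\alpha]$, with $k-1$ copies of $\alpha$, extends across $x=\alpha$ to an operator monotone function.*

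**(vi)** *$f\in C^{k-1}$, and $f[x,\alpha_1,\dots,\alpha_{k-1}]$ is operator monotone for some (equivalently, all) $\alpha_1,\dots,\alpha_{k-1}\in I$.*

**(vii)** *$f\in C^\infty$, and $H_n(x)\ge0$ for all $n$ and all $x\in I$.*

**(viii)** *For some (equivalently, all) $\alpha_1,\dots,\alpha_{k-1}\in I$, we have $f(x)=Q(x)+g(x)\prod_i(x-\alpha_i)$, with $g$ operator monotone and $Q$ a real polynomial of degree at most $k-2$.*

**(ix)** *There are a real polynomial $P$ of degree less than $k$ and a finite positive measure $\mu$ on $K$ such that*

$$
f(x)=P(x)+\int_K\frac{x^k}{1-\lambda x}\,d\mu(\lambda),\qquad x\in I.
$$

For $k=1$, conditions (v), (vi) and (viii) just say that $f$ is operator monotone.

The equivalence of (i)–(vii) is the main theorem of [FHR] (Theorem 3.3). Condition (viii) is their Corollary 3.4, and (ix), for $I=(-1,1)$, is in their Theorem 4.1. Their regularity theorem for a fixed order (Theorem 2.1) also follows from our argument; see Section 4.

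### Previous proofs

The cases $k=1,2$ are due to Löwner [Lö], Kraus [Kr], and Bendat and Sherman [BS]. Many proofs for $k=1$ are collected in [Si], and Hansen [Ha] gives a streamlined one based on the Krein–Milman theorem. Heinävaara [He1, He2] simplified the fixed-order theory for $k=1,2$.

For general $k$, the only proof I know is the original one, on which the sequel [Hi] relies. It first proves the regularity theorem, by four lemmas and an induction on the order. It also uses:

- Löwner's integral representation and his matrix criterion;
- the higher-order Daleckii–Krein formula;
- Bernstein's theorem on absolutely monotone functions;
- the Hamburger moment problem, through [BS];
- approximation of operators by matrices.

### What is new

The proof below uses none of these. It needs only basic properties of divided differences, the spectral theorem for bounded operators, and one textbook fact about distributions. Two observations make this possible.

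1. For a rank-one perturbation, each quadratic form of the left side of (1) is a *single scalar divided difference* of a polynomial multiple of $f$. Letting all its nodes coalesce gives $H_n\ge0$ (Lemma 1).
2. The resulting positivity gives the operator inequality $1-xT\ge0$ for all $x\in I$, where $T$ is division by $z$ (Lemma 3). This one line shows that $T$ is bounded, locates its spectrum, and yields (ix) on all of $I$. Analyticity is then a consequence.

Several ideas are borrowed. Rank-one perturbations go back to Löwner, and regularization is standard [Do]. The pairing $\Lambda$ of Section 2 and the use of divided differences of $q^2f$ are from Heinävaara [He2]. His rank-one argument prescribes the spectra of two matrices, and he notes that this is unavailable already for $k=2$. Here the spectra need not be prescribed. The Hilbert space method for $k=1$ is due to Korányi [Ko], who used unbounded operators. Formula (7) appears in [FHR] and [Hi].

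## 2. Divided differences

We use three standard facts [dB].

- **Mean value theorem.** For $g\in C^m$, the number $g[x_0,\dots,x_m]$ is linear in $g$, and symmetric and continuous in the nodes. It equals $g^{(m)}(\xi)/m!$ for some $\xi$ in their convex hull. For distinct nodes it equals $\sum_j g(x_j)/\prod_{l\ne j}(x_j-x_l)$, and the mean value statement needs only the existence of $g^{(m)}$.
- **Cancellation.** $\big((z-y)g\big)[x_0,\dots,x_m,y]=g[x_0,\dots,x_m]$.
- **Newton's formula.** $g(x)=Q(x)+g[x,\alpha_1,\dots,\alpha_m]\prod_i(x-\alpha_i)$, where $Q$ is the polynomial of degree less than $m$ interpolating $g$ at the $\alpha_i$, counted with multiplicity.

For $f\in C^\infty(I)$, a real polynomial $u$, and $x_0,\dots,x_m\in I$, put

$$
\Lambda\left(\frac{u(z)}{(z-x_0)\cdots(z-x_m)}\right)=(uf)[x_0,\dots,x_m].
$$

By cancellation we may pass to common denominators. So $\Lambda$ is a well-defined linear functional on the real rational functions whose finite poles lie in $I$. For $u$ of bounded degree, the displayed value is continuous in the nodes and the coefficients of $u$.

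Let $m=2n+k-2$ and $x\in I$. Every real polynomial of degree less than $n$ can be written as $q=\sum_{i=0}^{n-1}c_i(z-x)^{n-1-i}$. Since $\Lambda((z-x)^{-j-1})=f^{(j)}(x)/j!$, we have

$$
c^{\mathsf T}H_n(x)\,c=\Lambda\left(\frac{q^2}{(z-x)^{m+1}}\right)=\frac{(q^2f)^{(m)}(x)}{m!}. \tag{2}
$$

Hence, **if $H_n\ge0$ throughout $I$**, the mean value theorem gives

$$
\Lambda\left(\frac{q^2}{(z-x_0)\cdots(z-x_m)}\right)\ge0
\qquad(\deg q<n,\quad x_0,\dots,x_m\in I). \tag{3}
$$

## 3. Proof of the theorem

### A rank-one identity

**Lemma 1.** *If $f\in C^\infty(I)$ is matrix $k$-tone of order $n$, then $H_n(x)\ge0$ for every $x\in I$.*

*Proof.* Fix $x\in I$ and a real polynomial $q$ of degree less than $n$. For small $\varepsilon>0$ put

$$
x_i=x+i\varepsilon,\qquad p(z)=\prod_{i=1}^n(z-x_i),\qquad A_t=\operatorname{diag}(x_1,\dots,x_n)+t\,vv^{\mathsf T},
$$

where $v=(1,\dots,1)^{\mathsf T}$. Define $w\in\mathbb R^n$ by the partial fraction expansion $q/p=\sum_i w_i/(z-x_i)$. With $R=(z-A_0)^{-1}$ we have

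$$
w^{\mathsf T}Rv=q/p,\qquad \phi:=v^{\mathsf T}Rv=p'/p .
$$

The formulas for a rank-one update read

$$
\det(z-A_t)=p\,(1-t\phi),\qquad (z-A_t)^{-1}=R+\frac{t}{1-t\phi}\,Rvv^{\mathsf T}R .
$$

Let $\Delta$ be the $k$th divided difference in $t$ at the nodes $t_j=j\varepsilon$, $0\le j\le k$. By induction on $k$,

$$
\Delta\,\frac{t}{1-t\phi}=\frac{\phi^{k-1}}{\prod_{j=0}^k(1-t_j\phi)}.
$$

Therefore

$$
\Delta\; w^{\mathsf T}(z-A_t)^{-1}w=\frac{q^2\,(p')^{k-1}}{\prod_{j=0}^k\det(z-A_{t_j})}. \tag{4}
$$

For small $\varepsilon$, all the $A_{t_j}$ have spectra in $I$. Diagonalizing them shows that $\Lambda\big(w^{\mathsf T}(z-A_{t_j})^{-1}w\big)=w^{\mathsf T}f(A_{t_j})w$. So $\Lambda$ maps the left side of (4) to $\Delta\,w^{\mathsf T}f(A_t)w$. This is nonnegative, by (1) applied to $A_0\le A_{k\varepsilon}$.

Now let $\varepsilon\to0$. All $n(k+1)$ zeros of the denominator in (4) tend to $x$, and $p'\to n(z-x)^{n-1}$. Hence

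$$
0\le\Lambda\left(\frac{q^2\,n^{k-1}(z-x)^{(n-1)(k-1)}}{(z-x)^{n(k+1)}}\right)
=n^{k-1}\,\Lambda\left(\frac{q^2}{(z-x)^{2n+k-1}}\right).
$$

By (2), $H_n(x)\ge0$. ∎

### Smoothness

We use the following textbook fact [Hö, §§3.1, 4.1]. If a distribution $F$ on an open interval satisfies $F^{(m)}\ge0$, where $m\ge2$, then $F$ is a $C^{m-2}$ function and $F^{(m-2)}$ is convex. (A positive distribution is a measure; integrate it $m$ times.)

**Lemma 2.** *Let $f$ be matrix $k$-tone of order $n$, and let $m=2n+k-2\ge2$. Then $f\in C^{m-2}$ and $f^{(m-2)}$ is convex.*

*Proof.* Scalar matrices in (1) give $f[x_0,\dots,x_k]\ge0$ for distinct nodes. Given a compact interval $J\subset I$, choose distinct $\alpha_1,\dots,\alpha_{k-1}\in I\setminus J$. Then $g(x)=f[x,\alpha_1,\dots,\alpha_{k-1}]$ is nondecreasing on $J$, and Newton's formula gives $f=Q+g\prod_i(x-\alpha_i)$ there. So $f$ is measurable and locally bounded. Moreover, if $f$ agrees almost everywhere with a continuous function, then it agrees everywhere, because monotone functions on open intervals have this property.

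Let $\varphi\ge0$ be smooth, supported in $[-1,1]$, with integral $1$. Put

$$
f_\varepsilon(x)=\int f(x-\varepsilon s)\varphi(s)\,ds .
$$

Since $f_\varepsilon(A)=\int f(A-\varepsilon s)\varphi(s)\,ds$, the smooth function $f_\varepsilon$ is matrix $k$-tone of order $n$ on $(a+\varepsilon,b-\varepsilon)$. The last diagonal entry of the matrix in Lemma 1 gives $f_\varepsilon^{(m)}\ge0$. Letting $\varepsilon\to0$, we get $f^{(m)}\ge0$ as a distribution, and the fact above applies. ∎

Under (ii), Lemma 2 gives $f\in C^\infty$, so Lemma 1 applies to $f$ itself. Thus **(ii) implies (vii)**.

### The measure

**Lemma 3.** *(vii) implies (ix).*

*Proof.* Let $V$ be the algebra of real rational functions that are bounded at infinity and have all their poles in $I$. Each $r\in V$ is of the form $q/p$, where, for some $n$, $\deg q<n$ and $p$ is monic of degree $n-1$ with all its zeros in $I$. So (3) gives

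$$
\Lambda\left(\frac{r^2}{z^k(z-x)}\right)\ge0\qquad(r\in V,\ x\in I). \tag{5}
$$

On $V$ define

$$
\langle r,s\rangle=\Lambda\left(\frac{rs}{z^{k+1}}\right),\qquad Tr=\frac rz .
$$

The form is positive semidefinite, by (5) with $x=0$, and $T$ is symmetric. Given $r\in V$ and $x\in I$, put $s=(1-xT)r=r(z-x)/z$. Then $r=sz/(z-x)$, so (5) gives

$$
\langle(1-xT)r,r\rangle=\Lambda\left(\frac{s^2}{z^k(z-x)}\right)\ge0. \tag{6}
$$

Letting $x$ tend to $a$ and to $b$, we obtain

$$
a^{-1}\|r\|^2\le\langle Tr,r\rangle\le b^{-1}\|r\|^2 .
$$

By polarization, $\|Tr\|\le C\|r\|$ with $C=\max(-1/a,1/b)$. Factor out the null vectors, complete, and complexify. Then $T$ becomes a bounded self-adjoint operator with spectrum in $K$. Let $\mu$ be its spectral measure for the constant function $\mathbf 1\in V$.

For $x\in I$ the operator $1-xT$ is invertible, and it maps $z/(z-x)\in V$ to $\mathbf 1$. Hence

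$$
f[x,\underbrace{0,\dots,0}_{k}]
=\Big\langle\frac{z}{z-x},\mathbf 1\Big\rangle
=\big\langle(1-xT)^{-1}\mathbf 1,\mathbf 1\big\rangle
=\int_K\frac{d\mu(\lambda)}{1-\lambda x}.
$$

By Newton's formula, this is (ix). ∎

### The remaining implications

**(ix) implies (iii) and (iv).** Let $A$ and $X\ge0$ be bounded self-adjoint operators on any Hilbert space, with the spectrum of $A$ in $I$. The operators $G_\lambda=(1-\lambda A)^{-1}$, $\lambda\in K$, are positive and uniformly bounded. So, with $e_\lambda(x)=x^k/(1-\lambda x)$, the series

$$
e_\lambda(A+tX)=(A+tX)^k\sum_{j\ge0}(t\lambda)^j\,G_\lambda(XG_\lambda)^j
$$

converges in norm for small $|t|$, uniformly in $\lambda$.

Its coefficient of $t^k$ is $G_\lambda(XG_\lambda)^k$. This is clear for $\lambda=0$. For $\lambda\ne0$ it holds because $e_\lambda(x)-\lambda^{-k}(1-\lambda x)^{-1}$ is a polynomial of degree less than $k$.

Integrating against $\mu$, we see that $f(A+tX)$ is a norm-convergent power series near $t=0$, and

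$$
\frac{d^k}{dt^k}f(A+tX)\Big|_{t=0}
=k!\int_K G_\lambda^{1/2}\big(G_\lambda^{1/2}XG_\lambda^{1/2}\big)^kG_\lambda^{1/2}\,d\mu(\lambda)\ \ge\ 0. \tag{7}
$$

The scalar case shows that $f$ is analytic.

**(iii) implies (ii), and (iv) implies (i).** For $A\le B$ and any vector $w$, the function $t\mapsto\langle f(A+t(B-A))w,w\rangle$ has a nonnegative $k$th derivative on $[0,1]$. The mean value theorem gives (1).

**(i) implies (ii).** Apply (1) to $A\oplus0$ and $B\oplus0$.

Thus (i)–(iv), (vii) and (ix) are equivalent, for every $k\ge1$. For the other three conditions, fix any $\alpha_1,\dots,\alpha_{k-1}\in I$ and put

$$
\omega(x)=\prod_i(x-\alpha_i),\qquad \omega^*(\lambda)=\prod_i(1-\lambda\alpha_i).
$$

We prove the equivalences for this fixed choice, which covers both "some" and "all".

**(viii) is equivalent to (ix).** By the case $k=1$ just proved, the operator monotone functions are exactly

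$$
g(x)=c+\int_K\frac{x}{1-\lambda x}\,d\nu(\lambda),
$$

with $c\in\mathbb R$ and $\nu$ a finite positive measure. Multiplying the identities $x-\alpha_i=x(1-\lambda\alpha_i)-\alpha_i(1-\lambda x)$ gives

$$
\omega(x)\,\frac{x}{1-\lambda x}=\omega^*(\lambda)\,\frac{x^k}{1-\lambda x}+S(x,\lambda),
$$

where $S$ is a polynomial in $x$ and $\lambda$, of degree less than $k$ in $x$. Therefore

$$
Q+\omega g=\Big(Q+c\,\omega+\int_K S\,d\nu\Big)+\int_K\frac{x^k}{1-\lambda x}\,\omega^*(\lambda)\,d\nu(\lambda).
$$

Since $\omega^*$ is continuous and strictly positive on $K$, the measure $\omega^*\nu$ runs over all finite positive measures on $K$. Also $Q+c\,\omega$ runs over all real polynomials of degree less than $k$. So (viii) and (ix) describe the same functions.

**(v) and (vi) are equivalent to (viii).** For (v), take all $\alpha_i=\alpha$. Either condition gives (viii) by Newton's formula. Conversely, if (viii) holds, then $f$ and $g$ are analytic, and cancellation gives $f[x,\alpha_1,\dots,\alpha_{k-1}]=g(x)$.

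This proves the theorem. ∎

## 4. Two by-products

**The representing measure.** Taking divided differences in (ix) gives

$$
f[x_0,\dots,x_j]=\int_K\frac{\lambda^{j-k}}{(1-\lambda x_0)\cdots(1-\lambda x_j)}\,d\mu(\lambda),\qquad j\ge k .
$$

With all nodes at $0$, this determines the moments of $\mu$, so $\mu$ is unique. With nodes $x,\alpha,\dots,\alpha$, it expresses the Taylor remainders at every $\alpha$ through the same measure. These are the further formulas of [FHR, Theorem 4.1].

**Fixed order.** The lemmas also give [FHR, Theorem 2.1].

**Corollary.** *Let $f$ be matrix $k$-tone of order $n$.*

1. *If $1\le l\le n$ and $2l+k\ge4$, then $f\in C^{2l+k-4}$ and $f^{(2l+k-4)}$ is convex.*
2. *If $n\ge2$, then $\big[f[x_i,x_j,\alpha_1,\dots,\alpha_{k-1}]\big]_{i,j=1}^n\ge0$ for all nodes in $I$.*
3. *$H_n(x)$ exists and is positive semidefinite for almost every $x\in I$.*

In [FHR], part 2 is stated with all $\alpha_i=x_1$.

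*Proof.* Adding a zero block shows that $f$ is matrix $k$-tone of every order $l\le n$. So part 1 is Lemma 2.

For part 2, suppose first that $f$ is smooth. Write $\sum_i c_i/(z-x_i)=q/p$, with $p=\prod_i(z-x_i)$. The value of the quadratic form at $c\in\mathbb R^n$ is $\Lambda\big(q^2/(p^2\omega)\big)$, which is nonnegative by Lemma 1 and (3). In general $f\in C^k$ by part 1. So $f_\varepsilon^{(k)}\to f^{(k)}$ locally uniformly, and the inequality passes from $f_\varepsilon$ to $f$.

For part 3, let $m=2n+k-2$. Let $u$ be the right derivative of the convex function $f^{(m-2)}$, or $u=f$ if $m=1$. Then $u$ is monotone, so $f^{(m)}(x)=u'(x)$ exists almost everywhere. At such a point, $f_\varepsilon^{(j)}(x)\to f^{(j)}(x)$ for $j<m$ by continuity, and

$$
f_\varepsilon^{(m)}(x)=\int\frac{u(x-\varepsilon s)-u(x)}{\varepsilon}\,\varphi'(s)\,ds\longrightarrow u'(x).
$$

Now apply Lemma 1 to $f_\varepsilon$ and let $\varepsilon\to0$. ∎

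## References

[BS] J. Bendat and S. Sherman, Monotone and convex operator functions, *Trans. Amer. Math. Soc.* 79 (1955), 58–71.

[dB] C. de Boor, Divided differences, *Surv. Approx. Theory* 1 (2005), 46–69.

[Do] W. F. Donoghue, Jr., *Monotone Matrix Functions and Analytic Continuation*, Springer, 1974.

[FHR] U. Franz, F. Hiai and É. Ricard, Higher order extension of Löwner's theory: operator $k$-tone functions, *Trans. Amer. Math. Soc.* 366 (2014), 3043–3074; arXiv:1105.3881.

[Ha] F. Hansen, The fast track to Löwner's theorem, arXiv:1112.0098.

[He1] O. Heinävaara, Local characterizations for the matrix monotonicity and convexity of fixed order, *Proc. Amer. Math. Soc.* 146 (2018), 3791–3799.

[He2] O. Heinävaara, Characterizing matrix monotonicity of fixed order on general sets, arXiv:1906.06155.

[Hi] F. Hiai, Operator $k$-tone functions and analytic functional calculus, arXiv:1508.05442.

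[Hö] L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, 2nd ed., Springer, 1990.

[Ko] A. Korányi, On a theorem of Löwner and its connections with resolvents of selfadjoint transformations, *Acta Sci. Math. (Szeged)* 17 (1956), 63–70.

[Kr] F. Kraus, Über konvexe Matrixfunktionen, *Math. Z.* 41 (1936), 18–42.

[Lö] K. Löwner, Über monotone Matrixfunktionen, *Math. Z.* 38 (1934), 177–216.

[Si] B. Simon, *Loewner's Theorem on Monotone Matrix Functions*, Grundlehren Math. Wiss. 354, Springer, 2019.
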